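\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qm}{q_{\max}}

\begin{document}

\begin{center}
{\large\bf Smallness of the Basins of Attraction in Aging Processes\\
of the SK Spin-Glass Model up to Polynomial Times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study single-spin heat-bath dynamics of the SK model with Gaussian or $\pm J$ couplings after a rapid quench from $T=\infty$ to any positive temperature. Takayama, Yoshino and Hukushima inferred from simulations that the basin of attraction of one pure state fills nearly the whole phase space. We prove that the opposite holds up to times of order $N^{1/11}$ Monte Carlo steps per spin. With high probability over the sample, and simultaneously for all target states, the fraction of runs that reach overlap $2t^{-3/4}$ with the target by time $t$ is at most $\exp(-cN/t^{9})$. For Gaussian couplings the mean square overlap of two independent runs is at most $t^3/N$ up to logarithms, and the distributions of the auto- and clones-correlations are self-averaging. The proof treats each spin update as a noisy measurement of the couplings. It shows that the information two runs share through their sample is too small to pay the entropy cost of an overlap. The stretched-exponential times at the end of the simulated range are not covered.
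\end{abstract}

\section{Introduction}

Since the experiments of Lundgren et al \cite{Lund} it has been known that a spin glass quenched below its transition temperature keeps evolving on all accessible time scales. Mean-field theories of this aging describe a system that moves through phase space without ever settling \cite{Bou,CK}. A basic geometrical question is whether different quenches of one sample move toward the same place. It is answered by the overlap
\begin{equation}\label{q}
q(s,s')=\frac1N\sum_i S_i(s)S'_i(s')
\end{equation}
of two runs that have the same couplings but independent initial configurations and thermal noises.

For the SK model \cite{SK} this question has been studied by simulation. Baldassarri \cite{Bal} followed the second moment of $q$ and found an early regime, which ends at a crossover time that grows with $N$. Takayama, Yoshino and Hukushima \cite{TYH} went up to a time $t_{\rm erg}$ with $\ln t_{\rm erg}\propto N^{1/4}$. Near $t_{\rm erg}$ they found that the distribution of $q$ and that of the overlap between clones \cite{BBM} both resemble Parisi's equilibrium distribution. They proposed that the landscape is a funnel and that, apart from global spin reversal, the basin of a single pure state takes up nearly all of phase space. This is their {\it dynamic dominant pure-states picture}. Basins of attraction in the spherical $p$-spin model were examined in \cite{BF}.

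Rigorous results on SK dynamics mostly concern other regimes. Mean-field limits describe $N\to\infty$ at fixed time \cite{BAG,Gru,DGPZ}. Rapid mixing is known at high temperature \cite{Wang}, and a scaling limit of the quench is known at $T_{\rm c}$ \cite{OAIc}. At low temperature, slow mixing has been proved from the worst initial state \cite{Sel} and from a typical equilibrium state \cite{OAIb}, but not by these works from $T=\infty$. Arguments based on stability under a change of the couplings \cite{AMS} do apply to a quench. However, as noted in \cite{Sel}, they do not seem to cover times much longer than $\ln N$. We know of no earlier bound on the overlap (\ref{q}), or on the size of basins, that holds below $T_{\rm c}$ beyond that time scale.

In the present work we prove such bounds up to a power of $N$, at every positive temperature. Throughout the range $t\le cN^{1/11}$, every state attracts at most a fraction $\exp(-cN/t^9)$ of the runs. The state may be chosen with full knowledge of the sample. Thus no state is dominant in this range.

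The idea of following the information that an adaptive procedure collects about a random matrix comes from lower bounds for matrix-vector queries \cite{SAR,Chewi}. The bound of \cite{SAR} is logarithmic in $N$, and the reduction of \cite{Chewi} relies on rotational invariance. Heat-bath dynamics makes $N$ successive adaptive queries in each unit of time, and the two runs share a coordinate basis. We therefore work directly with the likelihood ratio of two runs and use only gauge and permutation symmetry. To pass to $\pm J$ couplings we compare sample-averaged path probabilities, as was done in \cite{DLZ} for asymmetric Langevin dynamics at fixed times.

Section 2 defines the model and rewrites the dynamics as a sequence of Gaussian measurements. Section 3 presents the results. In section 4 we derive the two overlap bounds on which they rest and return to the picture of \cite{TYH}. Section 5 concludes.

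\section{Model and Method}

The Hamiltonian is $-\sum_{i<j}J_{ij}S_iS_j$ with $S_i=\pm1$ and $J_{ij}=g_{ij}/\sqrt N$. The $g_{ij}$ are independent and either standard Gaussian or $\pm1$ with equal probabilities. The local field is $h_i(S)=\sum_{j\ne i}J_{ij}S_j$.

A {\it run} starts from a uniformly random configuration $S^0$. At step $k$ a site $i_k$ is chosen uniformly at random, and its spin is set to $+1$ with probability
\[
\bigl[1+\exp\bigl(-2\beta_kh_{i_k}(S^{k-1})\bigr)\bigr]^{-1}
\]
and to $-1$ otherwise. Time is counted in steps per spin, $S(s)=S^{\lfloor Ns\rfloor}$. A rapid quench has constant $\beta_k=1/T$. We allow any deterministic protocol with $0\le\beta_k\le\beta$, so annealing and temperature cycling are included. Without loss of generality $\beta\ge1$.

Primes refer to a second run, independent of the first given $J$, whose protocol may be different. Throughout, $t\ge1$ and $n=\lfloor Nt\rfloor$, and
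\[
q_{kl}=\frac{S^k\cdot S'^l}{N},\qquad \qm(t)=\max_{0\le k,l\le n}|q_{kl}| .
\]
The symbols $\Pb$ and $\E$ include the average over samples. The constants $c,C>0$ depend only on $\beta$ and may change from line to line. All statements are for $N\ge N_0(\beta)$.

Our method starts from a known representation of the logistic law \cite{AM}. Let $Z$ be standard Gaussian, and let $\psi$ be independent of $Z$ with the Kolmogorov distribution
\[
\Pb(\psi\le x)=\frac{\sqrt{2\pi}}{x}\sum_{j\ge1}e^{-(2j-1)^2\pi^2/8x^2}.
\]
Then $\Pb(2\psi Z\le x)=1/(1+e^{-x})$. Since $\pi^2/8>1$, the constant $\mu=\max(e,\E e^{1/\psi^2})$ is finite.

Take independent copies $(\psi_k,Z_k)$ and define the {\it weight} of step $k$ by $w_k=\beta_k^2/\psi_k^2$. The heat-bath rule is then realized exactly by
\begin{equation}\label{meas}
y_k=\sqrt{w_k}\,h_{i_k}(S^{k-1})+Z_k=a_k\cdot g+Z_k,\qquad S^k_{i_k}=\operatorname{sgn}y_k .
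\end{equation}
Here $a_k$ is a vector indexed by pairs of sites. Its entry on $\{i_k,j\}$ is $\sqrt{w_k/N}\,S^{k-1}_j$ for $j\neq i_k$, and its other entries vanish. The {\it record} of a run after $m\le n$ steps consists of $S^0$, the whole schedule $(i_k,w_k)_{k\le n}$, and $y_1,\dots,y_m$. It determines $S^0,\dots,S^m$.

For the rest of this section the couplings are Gaussian. The two records are dependent under $\Pb$ because they come from the same sample. Let $\Pb_0$ be the product of their marginal laws, and let $L_m=d\Pb/d\Pb_0$ on the records after $m$ steps. Let $A$ be the matrix with rows $a_1,\dots,a_m$, let $A'$ be its analogue for the second run, and let $\tilde A$ be the two stacked together. Put
\[
\ell(A)=\ln\det(I+AA^{\sf T}),\qquad
\Phi_m=\tfrac12\bigl[\ell(A)+\ell(A')-\ell(\tilde A)\bigr].
\]

\begin{lemma}\label{lik}
We have $\ln L_m=\Phi_m+\Delta_m$, where $\E\Delta_m=0$, $\E\Delta_m^2\le Cn$, and
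\[
\Pb\bigl(\Delta_m>6\sqrt{nu}\,\bigr)\le3e^{-u}\qquad(0<u\le n).
\]
\end{lemma}

\begin{proof}
Condition on the schedules and initial configurations, which have the same law under $\Pb$ and $\Pb_0$. Given $g$, the density of $y=(y_1,\dots,y_m)$ is a product of standard Gaussian densities evaluated at $y_k-a_k\cdot g$. For fixed $y$ the matrix $A=A(y)$ is fixed, so integration over $g$ gives the density
\[
(2\pi)^{-m/2}e^{-\ell(A)/2-\chi/2},\qquad \chi=y^{\sf T}(I+AA^{\sf T})^{-1}y .
\]
This formula holds for every $m$, and $a_k$ depends only on $y_1,\dots,y_{k-1}$. Dividing the formulas for $k$ and $k-1$ shows that $y_k$ is Gaussian given its predecessors, and that $\chi$ is the sum of the squared standardized residuals. These residuals are independent standard Gaussians, so $\chi$ is chi-square with $m$ degrees of freedom.

The same argument applies to $y'$ and to the concatenation $(y,y')$. It gives chi-square variables $\chi'$ and $\tilde\chi$ with $m$ and $2m$ degrees of freedom. Hence $\Delta_m=(\chi+\chi'-\tilde\chi)/2$, and the two moment statements follow.

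A chi-square variable with $m$ degrees of freedom exceeds $m+2\sqrt{mu}+2u$ with probability at most $e^{-u}$. It falls below $m-2\sqrt{mu}$ with probability at most $e^{-u}$ \cite{LM}. Outside three such events, $\Delta_m\le(2+\sqrt2)\sqrt{mu}+2u\le6\sqrt{nu}$.
\end{proof}

The marginal law of one record is invariant under permutations of the sites. It is also invariant under the gauge transformations $S_j\to\epsilon_jS_j$, $y_k\to\epsilon_{i_k}y_k$ with $\epsilon\in\{\pm1\}^N$, as one sees by substituting $g_{ij}\to\epsilon_i\epsilon_jg_{ij}$ and $Z_k\to\epsilon_{i_k}Z_k$. Under $\Pb_0$ both operations may be applied to the second record alone.

\section{Results}

\subsection{Parisi's overlap distribution}

The first result says that the distribution of the overlap stays concentrated at zero, with exponentially small tails.

\begin{theorem}\label{T1}
For Gaussian or $\pm J$ couplings and $1\le t\le cN^{1/11}$,
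\[
\Pb\bigl(\qm(t)\ge t^{-3/2}\bigr)\le\exp(-cN/t^9).
\]
\end{theorem}

The second bounds the width of the central peak.

\begin{theorem}\label{T2}
For Gaussian couplings and $1\le t\le N^{1/11}$, put $\tau=t+\ln N$. Then
\[
\E\,\qm(t)^2\le C\,\frac{\tau^3\ln\tau}{N}.
\]
\end{theorem}

Thus the dynamical spin-glass susceptibility $N\E q(t,t)^2$ grows at most as $t^3$, up to logarithms. For equal protocols
\[
\E q(t,t)^2=N^{-2}\sum_{i,j}\E\bigl(\E[S_i(t)S_j(t)\mid J]^2\bigr)\ge1/N,
\]
so the power of $N$ in Theorem \ref{T2} cannot be improved. Both theorems are proved in section 4. The other results follow from them.

\subsection{Basins of attraction}

A {\it target} is any $x\in\mathbb R^N$ with $|x|^2\le N$. Examples are a ground state, the magnetization vector of a pure state, a TAP solution, and a suitably normalized eigenvector of $J$. We measure the basin of $x$ by
\[
V_J(x,t)=\Pb\Bigl(\frac{x\cdot S(s)}N\ge2t^{-3/4}\ \text{ for some }s\le t\Bigm|J\Bigr).
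\]
Up to the average over thermal noise, this is the fraction of phase space from which the system approaches $x$ by time $t$. The definition is generous, since a single visit counts and the required overlap tends to zero as $t$ grows.

\begin{theorem}\label{T3}
Let the couplings be Gaussian or $\pm J$, and let $1\le t\le cN^{1/11}$. With probability at least $1-\exp(-cN/t^9)$ over the sample,
\[
\sup_{|x|^2\le N}V_J(x,t)\le\exp(-cN/t^9).
\]
\end{theorem}

\begin{proof}
Give the two runs the same protocol. Fix $J$ and a target with $V_J(x,t)>0$, and condition on both runs approaching $x$. Their configurations at the first approach are then independent with a common mean $\bar S$. Since $x\cdot\bar S\ge2t^{-3/4}N$, we have $|\bar S|^2\ge4t^{-3/2}N$.

The overlap of the two configurations therefore has conditional mean at least $4t^{-3/2}$. It is at most $1$, so it is at least $t^{-3/2}$ with conditional probability at least $3t^{-3/2}$. Hence
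\[
3t^{-3/2}\,V_J(x,t)^2\le\Pb\bigl(\qm(t)\ge t^{-3/2}\bigm|J\bigr).
\]
The right side does not depend on $x$. Apply Theorem \ref{T1} and Markov's inequality. The factor $t^{3/2}$ is absorbed by decreasing $c$, because $N/t^9\ge N^{2/11}$.
\end{proof}

In such a sample, any family of targets that together attract half of the runs has at least $\frac12\exp(cN/t^9)$ members. This number is exponential in $N$ at fixed $t$, and is still at least $\exp(cN^{2/11})$ at the end of the range.

\subsection{Runs from correlated initial configurations}

A funnel would draw together runs that start on the same side of phase space. To test this, let the pairs $(S^0_i,S'^0_i)$ be independent over $i$, with uniform marginals and correlation $r$. The thermal noises remain independent. Denote the resulting expectation by $\E^{(r)}$.

\begin{corollary}\label{C1}
For Gaussian or $\pm J$ couplings, every $r\in[-1,1]$ and all $s,s'\le cN^{1/11}$,
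\[
\E^{(r)}q(s,s')^2\le r^2+CN^{-3/11}.
\]
\end{corollary}

\begin{proof}
Fix $J$. Let $f_{ij}(S^0)=\E[S_i(s)S_j(s)\mid S^0,J]$, and define $f'_{ij}$ likewise at time $s'$. These functions are bounded by $1$ and are even under global reversal. Their Fourier coefficients on $\{\pm1\}^N$ therefore vanish on sets of odd size. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\E^{(r)}[f_{ij}f'_{ij}\mid J]=\sum_{U}r^{|U|}\hat f_{ij}(U)\hat f'_{ij}(U)\le\hat f_{ij}(\emptyset)\hat f'_{ij}(\emptyset)+r^2 .
\]
Averaging over $i,j$ and $J$ gives $\E^{(r)}q^2\le\E^{(0)}q^2+r^2$. Now use Theorem \ref{T1} with $t=cN^{1/11}$.
\end{proof}

In mean square, the dynamics does not bring such runs appreciably closer than they were at the start.

\subsection{Distribution functions of auto- and clones-correlations}

Two {\it clones} share one run up to a fixed waiting time and evolve independently afterwards, with the same protocol.

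\begin{corollary}\label{C2}
Let the couplings be Gaussian and $1\le t\le N^{1/11}$. Let $O$, with $|O|\le1$, be a function of the spin trajectories up to time $t$ of one run, of two independent runs, or of two clones. Then
\[
\operatorname{Var}\bigl(\E[O\mid J]\bigr)\le C\,\tau^{5/2}(\ln\tau)^{1/2}N^{-1/2}.
\]
\end{corollary}

\begin{proof}
Put $f(g)=\E[O\mid g]$. Let $b$ be a unit vector indexed by pairs, regarded as a symmetric matrix with zero diagonal, so that $\tr b^2=2$. Differentiating the path probability gives $b\cdot\nabla f=\E[O\Sigma\mid g]$, where
\[
\Sigma=\sum_k\beta_k\Bigl(S^k_{i_k}-\tanh\bigl(\beta_kh_{i_k}(S^{k-1})\bigr)\Bigr)\frac{(bS^{k-1})_{i_k}}{\sqrt N}.
\]
The sum is over all updates involved, at most $2n$ in number. Its terms are martingale differences, and each site $i_k$ is uniform given the past. With $\Gamma_k=\E[S^k(S^k)^{\sf T}\mid g]$ we obtain
\[
\E[\Sigma^2\mid g]\le\frac{\beta^2}{N^2}\sum_k\tr(b\,\Gamma_{k-1}b)\le\frac{2\beta^2}{N^2}\sum_k\|\Gamma_{k-1}\|.
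\]
This is uniform in $b$, so it bounds $|\nabla f|^2$. For two independent runs with the relevant protocol, $\|\Gamma_k\|^2\le\tr\Gamma_k^2=N^2\E[q_{kk}^2\mid g]$. The result follows from Theorem \ref{T2} and the Gaussian Poincar\'e inequality $\operatorname{Var}f\le\E|\nabla f|^2$.
\end{proof}

The bound tends to zero throughout the range. Taking $O$ to be the indicator of a bin shows that the histograms of the auto-correlation and of the clones-correlation, the quantities measured in \cite{TYH}, are self-averaging.

\section{Discussions}

\subsection{Information shared by two runs}

The mechanism behind the theorems is a balance between two quantities. Under $\Pb_0$ an overlap costs entropy. The common sample can repay this cost, through the factor $L_m$. If each row of $J$ has been measured with total weight at most $\kappa$, the repayment falls short of the cost by a fraction of order $1/\kappa$. We now make this precise. The couplings are Gaussian in this subsection and the next.

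Fix $\kappa\ge2$. Let $W_i$ and $W'_i$ be the total weights of the updates of site $i$ in the $n$ steps of the two runs. Call $i$ {\it light} if both are at most $\kappa$. Put
\[
W=\sum_i(W_i+W'_i),\qquad H=\sum_i\bigl(W_i\one_{W_i>\kappa}+W'_i\one_{W'_i>\kappa}\bigr),\qquad Y=\frac H2+\frac W{2N}+\frac{W^2}{4N^2}.
\]
Fix also $m\le n$, and define
\[
v_k=\sqrt{w_k/N}\,S^{k-1},\qquad\Lambda_i=\sum_{k\le m:\,i_k=i}v_kv_k^{\sf T},\qquad\Pi_i=\Lambda_i(I+\Lambda_i)^{-1},
\]
with primed versions for the second run. Note that $0\le\Pi_i\le\Lambda_i$ and $(\Lambda_i)_{jj}\le W_i/N$. The quantity that measures both cost and repayment is
\[
F_m=\frac12\sum_{i\ \rm light}\tr(\Pi_i\Pi'_i).
\]

Besides the overlaps we must control the four-spin covariances
\[
K_{kk'll'}=\frac1N\sum_jS^k_jS^{k'}_jS'^l_jS'^{l'}_j-\frac{S^k\cdot S^{k'}}N\,\frac{S'^l\cdot S'^{l'}}N ,
\]
which lie in $[-1,1]$. Let $q^*_m$ and $K^*_m$ be the maxima of $|q_{kl}|$ and $|K_{kk'll'}|$ over indices in $\{0,\dots,m\}$. Set
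\[
D_m=\frac{(q^*_m)^2}\kappa+(K^*_m)^2,\qquad\lambda=1+\frac1{4\kappa}.
\]
The first lemma bounds the repayment.

\begin{lemma}\label{rows}
If $D_m\le1/(8\kappa^4)$, then $\Phi_m\le\lambda F_m+Y$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be any of $A,A',\tilde A$, and write $\mathcal A\mathcal A^{\sf T}=G+E$. Here $G_{kl}=v_k\cdot v_l$ if updates $k$ and $l$ are at the same site, and $G_{kl}=0$ otherwise.

Updates at different sites have exactly one coupling in common. For updates at the same site $i$, the product $a_k\cdot a_l$ differs from $v_k\cdot v_l$ only by the term $j=i$. In both cases $|E_{kl}|=\sqrt{w_kw_l}/N$, so $\tr E^2\le W^2/N^2$. The diagonal block of $E$ at each site is minus a positive semidefinite matrix of rank at most one. These blocks have total trace at least $-W/N$.

Consider $f(\theta)=\ln\det(I+G+\theta E)$ for $0\le\theta\le1$. The matrix is at least $I$, because $G$ and $G+E$ are positive semidefinite. Since $G$ is block diagonal, $-W/N\le f'(0)\le0$. Also $-\tr E^2\le f''(\theta)\le0$. Therefore
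\[
-\frac WN-\frac{W^2}{2N^2}\le\ell(\mathcal A)-\ln\det(I+G)\le0 .
\]
Use the upper bound for $A$ and $A'$ and the lower bound for $\tilde A$. This gives
\[
\Phi_m\le\sum_i\varphi_i+\frac W{2N}+\frac{W^2}{4N^2},\qquad
\varphi_i=\frac12\ln\frac{\det(I+\Lambda_i)\det(I+\Lambda'_i)}{\det(I+\Lambda_i+\Lambda'_i)} .
\]

We always have $\varphi_i\le\frac12\min(\tr\Lambda_i,\tr\Lambda'_i)\le\frac12\min(W_i,W'_i)$. Hence the sites that are not light contribute at most $H/2$.

For a light site, the identity $I+\Lambda_i+\Lambda_i'=(I+\Lambda_i)(I+\Lambda_i')-\Lambda_i\Lambda_i'$ gives $\varphi_i=-\frac12\ln\det(I-\Pi_i\Pi'_i)$. The eigenvalues of $\Pi_i\Pi'_i$ are nonnegative, and their sum satisfies
\[
x_i=\tr(\Pi_i\Pi'_i)\le\tr(\Lambda_i\Lambda'_i)\le\kappa^2(q^*_m)^2\le\frac1{8\kappa}.
\]
Thus $\varphi_i\le-\frac12\ln(1-x_i)\le\frac12(1+2x_i)x_i\le\lambda x_i/2$.
\end{proof}

To find the entropy cost, apply a gauge transformation $\epsilon$ to the second record. Then $F_m$ becomes $\frac12\epsilon^{\sf T}B\epsilon$, where
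\[
B=\sum_{i\ \rm light}\Pi_i\circ\Pi'_i
\]
and $\circ$ is the entrywise product. The essential point is that the norm of $B$ is strictly below one.

\begin{lemma}\label{gap}
The matrix $B$ is positive semidefinite and $\tr B\le\kappa^2$. If $K^*_m\le1/(2\kappa^2)$, then $\|B\|\le1-1/\kappa$.
\end{lemma}

\begin{proof}
For a light site the diagonal entries of $\Pi_i$ and $\Pi'_i$ are at most $\kappa/N$. This gives the bound on the trace.

Let $X_i$ be the matrix whose columns are the $v_k$ with $k\le m$ and $i_k=i$, and let $G_i=X_i^{\sf T}X_i$. For light $i$ we have $0\le G_i\le\kappa I$, and $\Pi_i=X_i(I+G_i)^{-1}X_i^{\sf T}$. Let $U$ be the matrix with columns $v_k\circ v'_l$, indexed by the pairs $k,l\le m$ for which $i_k=i'_l$ is light. Comparing entries,
\[
B=U\Omega^{-1}U^{\sf T},\qquad\Omega=\bigoplus_{i\ \rm light}(I+G_i)\otimes(I+G'_i).
\]
In particular $B\ge0$, and it remains to prove $U^{\sf T}U\le(1-1/\kappa)\Omega$.

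By the definition of $K$, for any vector $z=(z_{kl})$,
\[
|Uz|^2=\frac1N\Bigl|\sum z_{kl}\,v_k\otimes v'_l\Bigr|^2
+\frac1N\sum z_{kl}z_{k'l'}\sqrt{w_kw_{k'}w'_lw'_{l'}}\;K_{k-1,k'-1,l-1,l'-1}.
\]
In the first term, group the pairs by site. There are at most $N$ groups, so the Cauchy--Schwarz inequality bounds this term by $z^{\sf T}(\bigoplus_iG_i\otimes G'_i)z$. The second term is at most
\[
\frac{K^*_m}N\,|z|^2\sum_{i\ \rm light}W_iW'_i\le\kappa^2K^*_m|z|^2\le\tfrac12|z|^2 .
\]
On diagonalizing $G_i$ and $G'_i$, the claim reduces to
\[
ab+\tfrac12\le(1-1/\kappa)(1+a)(1+b)\qquad(0\le a,b\le\kappa).
\]
This holds because $1/\kappa\le\frac12$, and both $(a+b)/\kappa$ and $ab/\kappa$ are at most $(a+b)/2$.
\end{proof}

We can now balance the two sides. Put $d=\kappa^2\ln(2\kappa)+\ln[3(n+1)^6]$.

\begin{proposition}\label{key}
For each $m\le n$ there is a random variable $\xi_m\ge0$, with $\Pb(\xi_m>u)\le e^{-u}$ for all $u>0$, such that
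\begin{equation}\label{balance}
D_m\le\frac1{8\kappa^4}\quad\Longrightarrow\quad\frac{ND_m}8\le Y+\Delta_m+d+\xi_m .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E=\{K^*_m\le1/(2\kappa^2)\}$. Fix one overlap $q=q_{kl}$ and one covariance $K$, with indices at most $m$. The event $\mathcal E$, the value of $K$ and the set of light sites are unchanged by a gauge transformation $\epsilon$ of the second record. The quantity $\lambda F_m+Nq^2/(8\kappa)$ becomes $\frac12\epsilon^{\sf T}M\epsilon$, where
\[
M=\lambda B+\frac{\rho\rho^{\sf T}}{4\kappa},\qquad\rho=\frac{S^k\circ S'^l}{\sqrt N},\qquad|\rho|=1 .
\]
On $\mathcal E$, Lemma \ref{gap} gives $0\le M\le(1-\frac1{2\kappa})I$ and $\tr M\le\frac32\kappa^2$.

Average over uniform $\epsilon$, and let $z$ be a standard Gaussian vector. Then
\[
\E_\epsilon e^{\epsilon^{\sf T}M\epsilon/2}=\E_z\prod_j\cosh\bigl((M^{1/2}z)_j\bigr)\le\E_ze^{z^{\sf T}Mz/2}=\det(I-M)^{-1/2}\le e^{\kappa^2\ln2\kappa}.
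\]
The last step uses $-\ln(1-x)\le\frac43x\ln2\kappa$ for $0\le x\le1-\frac1{2\kappa}$, which follows from convexity.

Next permute the sites of the second record uniformly at random. The variable $K$ is the covariance over sites of two vectors with entries $\pm1$, one from each run. Take the smaller of the two level sets of the first vector, of size $p\le N/2$. Then $NK$ is $\pm2$ times the centred sum of $p$ entries of the second vector, drawn without replacement. Hoeffding's inequality for such sums \cite{Hoe} bounds the probability of a deviation $y$ by $2e^{-y^2/2p}$. Hence $\Pb_0(|K|\ge x)\le2e^{-Nx^2/4}$, and so $\E_0e^{NK^2/8}\le3$.

Combine the two estimates and sum over the at most $(n+1)^6$ choices of indices:
\[
\E_0\bigl[e^{\lambda F_m+ND_m/8}\,\one_{\mathcal E}\bigr]\le e^d .
\]
Since $L_m>0$, this is the same as $\E[e^\zeta\one_{\mathcal E}]\le1$, where
\[
\zeta=\lambda F_m+ND_m/8-\ln L_m-d .
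\]
Set $\xi_m=\max(\zeta,0)\one_{\mathcal E}$. Markov's inequality gives the tail bound.

If $D_m\le1/(8\kappa^4)$, then $\mathcal E$ holds, and Lemmas \ref{lik} and \ref{rows} give $\ln L_m\le\lambda F_m+Y+\Delta_m$. Insert this into $\zeta\le\xi_m$. The terms $\lambda F_m$ cancel, and (\ref{balance}) follows.
\end{proof}

\subsection{Persistence of small overlaps}

It remains to control $Y$ and to show that the hypothesis in (\ref{balance}) stays true as the runs proceed.

\begin{lemma}\label{sched}
Let $\kappa\ge8\beta^2\mu t$ and $\eta=Ne^{-\kappa/4\beta^2}$. Then $\E e^{H/2\beta^2}\le4e^{2\eta}$, and the same bound holds if all weights are replaced by $1$. Moreover $\E Y\le C(t^2+\eta)$, and
\[
\Pb\bigl(Y>C(u+t^2+\eta)\bigr)\le2e^{-u}\qquad(1\le u\le N).
\]
\end{lemma}

\begin{proof}
The contribution of one run to $H$ is nondecreasing in the weights and in the number of steps. Replace each $w_k$ by $\beta^2/\psi_k^2$. Replace the number of steps by an independent Poisson variable of mean $2Nt$. By Chebyshev's inequality this variable is at least $n$ with probability at least $1/2$. So the replacement costs at most a factor $2$ in the exponential moment.

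After the replacement the $W_i$ are independent and $\E e^{W_i/\beta^2}\le e^{2t\mu}$. This is also true for unit weights, because $e^{1/\beta^2}\le\mu$. Therefore
\[
\E\exp\bigl(W_i\one_{W_i>\kappa}/2\beta^2\bigr)\le1+e^{-\kappa/2\beta^2}e^{2t\mu}\le1+\eta/N .
\]
Multiplying over the sites and the two runs proves the first claim.

In the original model $\E e^{W/\beta^2}\le\mu^{2n}$. Hence $\Pb(W>CNt)\le e^{-N}$ and $\E W^2\le CN^2t^2$. The statements about $Y$ follow from these bounds and from Jensen's and Markov's inequalities applied to $e^{H/2\beta^2}$.
\end{proof}

\begin{proposition}\label{pers}
Let $\kappa_0$ be a sufficiently large constant depending on $\beta$, and let $\kappa_0t\le\kappa\le N^{1/10}$. Put $u=10^{-7}N/\kappa^9$. Then
\[
\Pb\bigl(D_n\ge1/(16\kappa^4)\bigr)\le e^{-u/2}.
\]
\end{proposition}

\begin{proof}
Put $\delta=1/(16\kappa^4)$. Since $K^*_0=0$, Hoeffding's inequality for independent signs gives $\Pb(D_0\ge\delta)\le2e^{-N/32\kappa^3}\le e^{-u}$. By Lemmas \ref{lik} and \ref{sched} and Proposition \ref{key}, outside an event of probability at most $(4n+7)e^{-u}$ we have
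\[
D_0<\delta,\qquad Y\le C(u+t^2+\eta),\qquad\Delta_m\le6\sqrt{nu},\qquad\xi_m\le u\qquad(0\le m\le n).
\]
Assume that these inequalities hold. From $n\le N\kappa$ we get $6\sqrt{nu}<N/(256\kappa^4)$. Also
\[
Y+d+u\le C\bigl(N\kappa^{-9}+Ne^{-\kappa/4\beta^2}+\kappa^2\ln\kappa+\ln N\bigr)<\frac N{256\kappa^4}
\]
if $\kappa_0$ and $N$ are large, since $\kappa\le N^{1/10}$. Thus (\ref{balance}) shows that, for every $m$,
\begin{equation}\label{forbid}
D_m\le2\delta\quad\Longrightarrow\quad D_m<\delta .
\end{equation}

One step changes at most one spin in each run. Lowering one index from $m+1$ to $m$ therefore changes an overlap by at most $2/N$ and a covariance by at most $4/N$. It follows that $q^*_{m+1}\le q^*_m+4/N$ and $K^*_{m+1}\le K^*_m+16/N$. Consequently
\[
D_{m+1}\le D_m+36/N\le D_m+\delta .
\]
Starting from $D_0<\delta$, induction with (\ref{forbid}) gives $D_n<\delta$. Finally $(4n+7)e^{-u}\le e^{-u/2}$, because $u\ge10^{-7}N^{1/10}$.
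\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for Gaussian couplings]
Take $\kappa=\kappa_0t$. If $D_n<1/(16\kappa^4)$, then $\qm(t)^2\le\kappa D_n<t^{-3}$. Apply Proposition \ref{pers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\kappa=\kappa_0\tau$ with $\kappa_0\ge4\beta^2$, so that $\eta\le1$. Let $\mathcal G=\{D_n\le1/(8\kappa^4)\}$. By Proposition \ref{pers}, $\Pb(\mathcal G^{\rm c})\le\exp(-cN^{1/10})$. Because $\E\Delta_n=0$,
\[
|\E[\Delta_n\one_{\mathcal G}]|=|\E[\Delta_n\one_{\mathcal G^{\rm c}}]|\le\bigl(Cn\,\Pb(\mathcal G^{\rm c})\bigr)^{1/2}\le1 .
\]
Average (\ref{balance}) over $\mathcal G$, and use $D_n\le2$ on the complement. This gives
\[
\frac N8\,\E D_n\le\E Y+1+d+\E\xi_n+\frac N4\,\Pb(\mathcal G^{\rm c})\le C\kappa^2\ln\kappa .
\]
The theorem follows from $\qm(t)^2\le\kappa D_n$.
\end{proof}

\subsection{The $\pm J$ model}

Only an upper bound on the $\pm J$ probabilities in terms of the Gaussian ones is needed. We obtain it by replacing one coupling at a time, in the manner of Lindeberg's method. Let $\nu_i$ and $\nu'_i$ count the updates of site $i$ in the two runs, and put $n_i=\nu_i+\nu'_i$.

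\begin{lemma}\label{pm}
Condition on the initial configurations and the sequences of updated sites. The sample-averaged probability of any pair of spin trajectories for $\pm J$ couplings is at most $\exp(C\sum_in_i^2/N)$ times its value for Gaussian couplings.
\end{lemma}

\begin{proof}
Given $g$, the probability of the trajectories is $e^f$, where
\[
f=-\sum_k\ln\bigl[1+\exp\bigl(-2\beta_kS^k_{i_k}h_{i_k}(S^{k-1})\bigr)\bigr]
\]
and the sum is over the updates of both runs. Regard $f$ as a function of a single coupling $g_{ij}$, with the others fixed. Only $p=n_i+n_j$ terms depend on it. Hence $|f^{(r)}|\le b_r:=CpN^{-r/2}$ for $r=2,3,4$.

Let $\sigma=\pm1$ have probabilities proportional to $e^{f(\pm1)}$, and let $\theta$ be its mean. Its relative entropy with respect to a fair sign is $\sum_{j\ge1}\theta^{2j}/[2j(2j-1)]$. Therefore
\[
\ln\frac{e^{f(1)}+e^{f(-1)}}2\le\E f(\sigma)-\frac{\theta^2}2-\frac{\theta^4}{12}.
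\]
For a standard Gaussian $Z$, a shift by $\theta$ and Jensen's inequality give
\[
\ln\E e^{f(Z)}\ge\E f(Z+\theta)-\frac{\theta^2}2 .
\]

The variables $\sigma$ and $Z+\theta$ have the same mean. Their second moments differ by $\theta^2$ and their third moments by at most $3|\theta|$. Their fourth moments are at most $1$ and $10$. Expanding $f$ about $0$, we find that the $\pm J$ logarithm exceeds the Gaussian one by at most
\[
\frac{b_2\theta^2}2+\frac{b_3|\theta|}2+\frac{b_4}2-\frac{\theta^4}{12}\le C\bigl(b_2^2+b_3^{4/3}+b_4\bigr)\le\frac{Cp^2}{N^2}.
\]
This is uniform in the other couplings, so they can be replaced one after another. Finally $\sum_{i<j}(n_i+n_j)^2\le2N\sum_in_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $\pm J$ couplings]
Take $\kappa=\kappa_0t$ and $u$ as in Proposition \ref{pers}. For large $\kappa_0$ we have $\eta\le u$. Let $H_1$ be $H$ computed with unit weights. By Lemma \ref{sched}, $H_1\le Cu$ except with probability at most $e^{-u}$. When this bound holds,
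\[
\frac1N\sum_in_i^2\le\frac2N\bigl(2n\kappa+H_1^2\bigr)\le4\kappa_0t^2+\frac{Cu^2}N ,
\]
with $C$ independent of $\kappa_0$.

Since $u/N\le\kappa_0^{-9}$, we can choose $\kappa_0$ so that the second term contributes at most $u/8$ to the exponent in Lemma \ref{pm}. The first term also contributes at most $u/8$, provided $t\le cN^{1/11}$ with $c$ small. Hence
\[
\Pb\bigl(\qm(t)\ge t^{-3/2}\bigr)\le e^{-u}+e^{u/4}e^{-u/2}\le e^{-u/8}.\qedhere
\]
\end{proof}

\subsection{Dominant pure-states pictures}

For Gaussian couplings the equilibrium side of the comparison made in \cite{TYH} is now rigorous. Aronow and Lopatto \cite{AL} proved that the sample-averaged distribution of $|q|$ converges to the Parisi measure. Below $T_{\rm c}$ the support of this measure is a nontrivial interval \cite{Lop}. The overlap distribution of a single sample then stays random as $N\to\infty$ \cite{AL}.

Neither feature is present after a quench for $t\le cN^{1/11}$. The overlap distribution is a single narrow peak, by Theorems \ref{T1} and \ref{T2}. The clones-correlation has no sample dependence, by Corollary \ref{C2}.

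Theorem \ref{T3} excludes the dynamic dominant pure-states picture in the order of limits used in aging theory, with $N\to\infty$ taken before $t\to\infty$. It continues to exclude it when $t$ grows as a small power of $N$. This holds whichever state is proposed as the dominant one, and no slower cooling within the same time changes it. The early regime seen in \cite{Bal} therefore lasts for at least a power of $N$.

There is no conflict with the data of \cite{TYH}. The near agreement of the distributions was observed at $\ln t\propto N^{1/4}$, far beyond our range, and our constants are of no use at the simulated sizes. What follows from the theorems is that any process which gathers the runs into a few states needs a time diverging at least as $N^{1/11}$. It is not a part of the aging of the infinite system.

\section{Conclusion}

We have shown that, after a quench of the SK model to any positive temperature, every basin of attraction has relative volume at most $\exp(-cN/t^9)$ for $t\le cN^{1/11}$. Independent runs remain nearly orthogonal throughout this range. The reason is that thermal noise keeps each run from learning the couplings exactly, so that their common sample cannot repay the entropy cost of an overlap.

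The exponents $9$ and $1/11$ are not expected to be optimal. One evident loss is in Lemma \ref{lik}, where three strongly correlated chi-square variables are bounded separately. The method does not reach $T=0$ or stretched-exponential times. Nor does it decide whether two clones keep a positive overlap at long times, since Corollary \ref{C1} is empty at $r=1$.

\end{document}
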